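\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\L{\mathcal{L}}

\begin{document}

\title{The inviscid Leray-$\alpha$ model with transport noise:\\ a short proof of the convergence rates and the CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Tang proved that, under a scaling of the transport noise, weak solutions of the stochastic inviscid Leray-$\alpha$ model approach the solution of the deterministic viscous model at an explicit rate. We give a short, self-contained proof of their theorem. It rests on one estimate each for the nonlinearity, the Stratonovich--It\^o corrector and the stochastic convolution, and it gives a better rate. The same three estimates yield their central limit theorem, uniformly in time and in dimensions two and three.
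\end{abstract}

\textbf{Keywords:} Leray-$\alpha$ model, transport noise, scaling limit, convergence rate, central limit theorem

\textbf{MSC (2020):} 60H15, 60H50

\section{Introduction}

This note concerns the following system on $\T^d=\R^d/\Z^d$, $d=2,3$:
\begin{equation}\label{model}
\left\{\begin{aligned}
&\d u+v\cdot\nabla u\,\d t+\d\nabla P=\circ\,\d W\cdot\nabla u,\\
&u=v+(-\Delta)^{\gamma_0}v,\qquad \nabla\cdot u=\nabla\cdot v=0.
\end{aligned}\right.
\end{equation}
It is the inviscid Leray-$\alpha$ model with unit length scale, driven in the Stratonovich sense by a divergence free noise $W$. When the energy of $W$ is spread over more and more Fourier modes, the solutions approach those of a deterministic viscous model. Luo and Tang \cite{LT} estimated the speed of this convergence and described the fluctuations around the limit. Our aim is to prove their two theorems by a simpler argument.

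Let us first recall the background. The viscous Leray-$\alpha$ model was studied by Cheskidov et al.\ \cite{CHOT}, and the inviscid model with transport noise by Barbato et al.\ \cite{BBF}. The scaling limit goes back to Galeati \cite{Gal}. In the presence of the Leray projection, the limit of the Stratonovich--It\^o corrector was computed by Flandoli and Luo \cite{FL} in 3D; Luo \cite{Luo} added the 2D case and rates.

Flandoli, Galeati and Luo \cite{FGL} made the scaling limit quantitative by comparing the mild forms of the two equations, and Galeati and Luo \cite{GL} used this approach to prove central limit theorems. It is also the method of \cite{LT}, and of Chen and Gong \cite{CG} for $d=3$, $\gamma_0=1$. Later developments include estimates on the full space \cite{LXZ} and convergence in positive Sobolev norms for 2D models with rough noise \cite{LT26}.

\subsection{The precise model}

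Fix $\kappa>0$, $\gamma\in(0,\frac d2)$ and $\gamma_0>\frac{d-2}4$, and put $C_d=\frac d{d-1}$ and $h=\frac d2-\gamma$. The noise is $W=\sqrt{C_d\kappa}\sum_{k,i}\theta^N_k\sigma_{k,i}W^{k,i}$, with $\sigma_{k,i}$ and $W^{k,i}$ as in Section \ref{sec-setting}, and
\[
\theta^N_k=\sqrt{\epsilon_N}\,|k|^{-\gamma}{\bf 1}_{\{1\le|k|\le N\}},\qquad
\epsilon_N=\Big(\sum_{1\le|k|\le N}|k|^{-2\gamma}\Big)^{-1}\asymp N^{-2h}.
\]
Let $\Pi$ be the Leray projection, $K=(1+(-\Delta)^{\gamma_0})^{-1}$ and $B(f,g)=\Pi(Kf\cdot\nabla g)$. The It\^o form of \eqref{model} is
\begin{equation}\label{spde}
\d u^N+B(u^N,u^N)\,\d t=S_Nu^N\,\d t+\sqrt{C_d\kappa}\sum_{k,i}\theta^N_k\,\Pi(\sigma_{k,i}\cdot\nabla u^N)\,\d W^{k,i}_t,
\end{equation}
where the corrector is
\[
S_Nf=C_d\kappa\sum_{k,i}(\theta^N_k)^2\,\Pi\big[\sigma_{k,i}\cdot\nabla\Pi(\sigma_{-k,i}\cdot\nabla f)\big].
\]
The limit equation is
\begin{equation}\label{pde}
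\partial_t\tilde u+B(\tilde u,\tilde u)=A\tilde u,\qquad A=C_d'\kappa\Delta,\qquad C_2'=\tfrac14,\quad C_3'=\tfrac35.
\end{equation}

Both equations start from the same $u_0\in H_\sigma$, the space of divergence free $L^2$ fields with zero mean. As in \cite{LT}, we work with weak solutions that obey the energy bound. Thus $u^N$ is adapted, $u^N$ and $\tilde u$ are weakly continuous in $H_\sigma$, the equations hold when tested against smooth divergence free fields, and almost surely
\begin{equation}\label{energy}
\|u^N_t\|_{L^2}\le R,\quad \|\tilde u_t\|_{L^2}\le R\quad\text{for all }t\in[0,T],\qquad R:=\|u_0\|_{L^2}.
\end{equation}
Such solutions are obtained by Galerkin approximation, see \cite[Appendix A]{LT}. The results below hold for all of them.

\subsection{Main results}

\begin{theorem}[Quantitative convergence rates]\label{thm-rate}
Let $0<\delta<\alpha<(2\gamma_0)\wedge1$, $q>\max\{2,\frac4{4\gamma_0-d+2}\}$ and $T\in(0,\infty)$. If $0<r\le\alpha-\delta$ and $r<h$, then
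\begin{equation}\label{rate}
\E\Big[\sup_{t\le T}\|u^N_t-\tilde u_t\|_{H^{-\alpha}}^q\Big]
\lesssim\kappa^{q\delta/2}N^{-qr}R^q\exp\Big[\frac{R^q}{\kappa^q}\big(\kappa^{q(\gamma_0-\frac{d-2}4)}T+1\big)\Big],
\end{equation}
with a constant independent of $N$, $\kappa$ and $u_0$. In particular, $N^{-qr}$ may be replaced by $\epsilon_N^{q(\alpha-\delta)/d}$ and, if $\gamma>\frac{d-2}2$, by $\epsilon_N^{q(\alpha-\delta)/2}$.
\end{theorem}

The last sentence is \cite[Theorem 1.1]{LT}, with the constant in the exponential equal to $1$.

Next, let $U^N=(u^N-\tilde u)/\sqrt{\epsilon_N}$. On the same probability space, let $U$ be the mild solution of
\begin{equation}\label{limit}
\d U+\big[B(U,\tilde u)+B(\tilde u,U)\big]\d t=AU\,\d t+\sqrt{C_d\kappa}\sum_{k,i}|k|^{-\gamma}\,\Pi(\sigma_{k,i}\cdot\nabla\tilde u)\,\d W^{k,i}_t,\quad U_0=0.
\end{equation}
It is constructed in Corollary \ref{cor-U}.

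\begin{theorem}[Central limit theorem]\label{thm-clt}
Let $h<\alpha<(2\gamma_0)\wedge1$ and $0<r<\min\{\alpha-h,h\}$. For all $q\ge1$ and $T\in(0,\infty)$,
\[
\E\Big[\sup_{t\le T}\|U^N_t-U_t\|_{H^{-\alpha}}^q\Big]\lesssim N^{-qr},
\]
with a constant independent of $N$.
\end{theorem}

If $d=3$, $1<\gamma<\frac32$ and $\alpha>\frac12$, then $h<\frac12$ and the value $r=h(\alpha-\frac12)$ is allowed. This gives \cite[Theorem 1.2]{LT}, with no $\varepsilon$-loss and with the supremum inside the expectation.

We keep the comparison of mild forms from \cite{FGL,LT}, but use none of the estimates of those papers. The proof is simpler in three places.
\begin{itemize}
\item \emph{The nonlinearity.} In \cite{LT}, the two parts of $B(u^N,u^N)-B(\tilde u,\tilde u)$ are treated by different arguments. One of them needs the $L^2_tH^1_x$ bound on $\tilde u$ and a general inequality for weighted convolution sums. Here both parts obey the same bound, which needs only \eqref{energy}. Both theorems then follow by inverting one linear operator.
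\item \emph{The corrector.} We regard it as a matrix-valued Fourier multiplier and average its symbol over balls, in both dimensions at once. This replaces \cite[Appendix B]{LT} and the computations quoted there from \cite{FL,Luo}.
\item \emph{The stochastic convolution.} We estimate it once, directly in $H^{-\alpha}$, and use that $\theta^N_k$ is nonincreasing in $|k|$. This replaces the two maximal estimates \cite[Propositions 3.7 and 3.8]{LT}, which come from interpolation between endpoint bounds.
\end{itemize}

Several of the tools are borrowed. Lemma \ref{lem-B} is a periodic form of the classical Sobolev product law (see \cite[Chapter 2]{BCD}), and its case $c=0$ corresponds to \cite[Lemma 3.3(ii)]{LT}. Comparing the corrector with an integral is an idea of \cite{FL}. Controlling a convolution by the H\"older norm of its driver is familiar from Young integration \cite{GLT}, and H\"older bounds on the martingale appear in tightness arguments, for instance in \cite{CG}. A time-weighted norm is used in \cite[Proposition 5.2]{LT} for the equation \eqref{limit}.

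Section \ref{sec-setting} fixes notation and Section \ref{sec-prep} contains the three estimates. Theorem \ref{thm-rate} is proved in Section \ref{sec-rate}, and Theorem \ref{thm-clt} in Section \ref{sec-clt}.

\section{Functional setting and choice of noise}\label{sec-setting}

All fields have zero mean, and the indices $j,k,l$ run over $\Z^d\setminus\{0\}$. We write $f=\sum_k\hat f_ke_k$ with $e_k(x)=e^{2\pi{\rm i}k\cdot x}$, and set $\hat f_0=0$ and $\|f\|_{H^s}^2=\sum_k|2\pi k|^{2s}|\hat f_k|^2$. The divergence free subspace of $H^s$ is $H^s_\sigma$. For a path or a process $y$ on $[0,T]$, put
\[
\|y\|_{C^0H^s}=\sup_{t\le T}\|y_t\|_{H^s},\qquad \|y\|_{p,s}=\big(\E\|y\|_{C^0H^s}^p\big)^{1/p}.
\]
Until Section \ref{sec-clt}, the constants in $\lesssim$ and $\asymp$ depend only on $d$, $T$ and the exponents involved.

For $x\in\R^d\setminus\{0\}$, let $\Pi_x$ be the orthogonal projection onto $x^\perp$, and set $\Pi_0=0$. Then $\Pi$ acts on the $k$-th Fourier coefficient as $\Pi_k$. Let $P_t=e^{tA}$. Since $x^me^{-x}$ is bounded on $[0,\infty)$,
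\begin{equation}\label{heat}
\|P_tf\|_{H^{s+2m}}\lesssim(\kappa t)^{-m}\|f\|_{H^s},\qquad s\in\R,\ m\ge0.
\end{equation}

For each $k$, let $\{a_{k,i}\}_{i=1}^{d-1}$ be an orthonormal basis of $k^\perp$ with $a_{-k,i}=a_{k,i}$, and let $\sigma_{k,i}=a_{k,i}e_k$. The $W^{k,i}$ are complex Brownian motions with $\overline{W^{k,i}}=W^{-k,i}$ and $[W^{k,i},W^{l,i'}]_t=2t\,\delta_{k,-l}\delta_{i,i'}$. As $a_{k,i}\cdot k=0$, we have
\begin{equation}\label{shift}
(\sigma_{k,i}\cdot\nabla f)^\wedge_l=2\pi{\rm i}\,(a_{k,i}\cdot l)\,\hat f_{l-k},\qquad \sum_i(a_{k,i}\cdot l)^2=|\Pi_kl|^2.
\end{equation}
Note that $\sum_k(\theta^N_k)^2=1$. Moreover, $\sum_{|k|\le N}|k|^{-m}\asymp N^{d-m}$ for $m<d$, so
\begin{equation}\label{moment}
\sum_k(\theta^N_k)^2|k|^{-a}\le\epsilon_N\sum_{|k|\le N}|k|^{-2\gamma-r}\lesssim N^{-r}\qquad\text{if }0\le r\le a\text{ and }r<2h.
\end{equation}

We use three textbook results.
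\begin{itemize}
\item Sobolev embedding: $H^a\subset L^{2d/(d-2a)}$ for $0<a<\frac d2$.
\item The Burkholder--Davis--Gundy inequality \cite[Chapter 4]{DZ}: for $p\ge2$ and a continuous martingale $M$ in a Hilbert space, with scalar quadratic variation $[M]$, one has $\E\|M_t-M_s\|^p\lesssim\E([M]_t-[M]_s)^{p/2}$ for $s\le t$.
\item Kolmogorov's criterion \cite[Theorem I.2.1]{RY}: if $M$ is continuous, $(\E\|M_t-M_s\|^p)^{1/p}\le\Lambda|t-s|^{1/2}$ on $[0,T]$ and $0<a<\frac12-\frac1p$, then the $a$-H\"older seminorm of $M$ has $L^p(\Omega)$ norm $\lesssim\Lambda$.
\end{itemize}

\section{Three estimates}\label{sec-prep}

Throughout this section and the next, $0<\delta<\alpha<(2\gamma_0)\wedge1$ and $\beta=\alpha-\delta$. We also fix $\eta$ with
\begin{equation}\label{eta}
0<\eta<\eta_*:=\min\Big\{\frac12,\gamma_0-\frac{d-2}4\Big\},\qquad \mu:=2\eta+\frac{d-2}2>\alpha.
\end{equation}
Since $2\eta_*+\frac{d-2}2=\min\{\frac d2,2\gamma_0\}$, every $\eta<\eta_*$ close enough to $\eta_*$ qualifies, and $\mu<\min\{\frac d2,2\gamma_0\}$.

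\subsection{The nonlinear term}

\begin{lemma}\label{lem-B}
If $b,c\ge0$ and $b+c=\alpha$, then
\[
\|B(f,g)\|_{H^{-\alpha-2+2\eta}}\lesssim\|f\|_{H^{-b}}\|g\|_{H^{-c}},\qquad f,g\in H_\sigma.
\]
In particular, $B$ extends continuously to $H^{-b}_\sigma\times H^{-c}_\sigma$.
\end{lemma}

\begin{proof}
For a smooth field $\phi$, put $F_j=|j|^{-b}|\hat f_j|$, $G_k=|k|^{-c}|\hat g_k|$ and $\Phi_l=|l|^{\alpha+2-2\eta}|\hat\phi_l|$. The field $Kf$ is divergence free and $|(Kf)^\wedge_j|\le|j|^{-\mu}|\hat f_j|$. Hence
\[
|\langle B(f,g),\phi\rangle|\lesssim\sum_{j+k+l=0}|j|^{-\mu}|\hat f_j|\,|\hat g_k|\,|l|\,|\hat\phi_l|
=\sum_{j+k+l=0}|j|^{b-\mu}|k|^c|l|^{\mu-\alpha-\frac d2}F_jG_k\Phi_l.
\]
As $|k|^c\le|j|^c+|l|^c$, this is bounded by two sums of the form
\[
\sum_{j+k+l=0}\big(|j|^{-a}F_j\big)\,G_k\,\big(|l|^{a-\frac d2}\Phi_l\big),\qquad a\in\{\mu-\alpha,\mu-b\}\subset\big(0,\tfrac d2\big).
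\]
Each is the integral of a product of three functions, which lie in $H^a\subset L^{2d/(d-2a)}$, in $L^2$, and in $H^{d/2-a}\subset L^{d/a}$. H\"older's inequality bounds it by a constant times $\|F\|_{\ell^2}\|G\|_{\ell^2}\|\Phi\|_{\ell^2}$, and the claim follows by duality.
\end{proof}

Together with \eqref{heat}, the lemma gives
\begin{equation}\label{duhamel}
\Big\|\int_0^tP_{t-s}B(f_s,g_s)\,\d s\Big\|_{H^{-\alpha}}\lesssim\int_0^t(\kappa(t-s))^{\eta-1}\|f_s\|_{H^{-b}}\|g_s\|_{H^{-c}}\,\d s.
\end{equation}

\subsection{The Stratonovich--It\^o corrector}

\begin{lemma}\label{lem-S}
For $f\in H_\sigma$,
\[
\|(S_N-A)f\|_{H^{-2-\beta}}\lesssim\kappa\,\|f\|_{L^2}\sum_k(\theta^N_k)^2|k|^{-\beta}.
\]
\end{lemma}

\begin{proof}
Fix $l$, let $n=l/|l|$, and define the matrix
\[
\Gamma(x,y)=|\Pi_xn|^2\,\Pi_n\Pi_y\Pi_n-\frac{C_d'}{C_d}\Pi_n.
\]
Using \eqref{shift} twice, together with $\sum_k(\theta^N_k)^2=1$ and $\Pi_n\hat f_l=\hat f_l$, we find
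\[
\big((S_N-A)f\big)^\wedge_l=-4\pi^2C_d\kappa|l|^2\sum_k(\theta^N_k)^2\,\Gamma(k,k-l)\hat f_l.
\]
Being nonincreasing in $|k|$, the sequence $(\theta^N_k)^2$ is a linear combination, with nonnegative coefficients, of the indicators ${\bf 1}_{\{|k|\le L\}}$, $L\ge1$. It therefore suffices to prove, uniformly in $l$ and $L\geq 1$, that
\begin{equation}\label{ball}
\Big\|\sum_{|k|\le L}\Gamma(k,k-l)\Big\|\lesssim\sum_{|k|\le L}\Big(\frac{|l|}{|k|}\Big)^\beta.
\end{equation}

First, $\Gamma(x,x)$ has integral zero over the ball $\{|x|\le L\}$. Indeed, this symmetric matrix is homogeneous of degree $0$ in $x$ and annihilates $n$. For a unit vector $v\perp n$, the mean of $v\cdot\Gamma(x,x)v$ over the unit sphere equals the mean of $(1-x_1^2)(1-x_2^2)-C_d'/C_d$, which is
\[
1-\frac2d+\frac1{d(d+2)}-\frac{C_d'}{C_d}=0\qquad(d=2,3).
\]

Second, $\|\Pi_x-\Pi_y\|\le|x-y|/|x|$ for $x\ne0$. For $y\neq0$ the left side is the sine of the angle between $x$ and $y$, and for $y=0$ both sides equal $1$. Since also $\|\Gamma\|\le1$, every $x$ in the unit cube centered at $k$ satisfies
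\[
\|\Gamma(k,k-l)-\Gamma(x,x)\|\lesssim\min\Big\{1,\frac{|l|}{|k|}\Big\}\le\Big(\frac{|l|}{|k|}\Big)^\beta.
\]
Integrate this over the cubes with $1\le|k|\le L$. Their union differs from the ball by a set of volume $\lesssim L^{d-1}\lesssim\sum_{|k|\le L}|k|^{-1}$, which is at most the right side of \eqref{ball}. This proves \eqref{ball}.
\end{proof}

By \eqref{heat} with $m=1-\frac\delta2$ and \eqref{energy}, the lemma gives
\begin{equation}\label{Y}
Y^N_t:=\int_0^tP_{t-s}(S_N-A)u^N_s\,\d s,\qquad
\|Y^N\|_{C^0H^{-\alpha}}\lesssim\kappa^{\delta/2}R\sum_k(\theta^N_k)^2|k|^{-\beta}.
\end{equation}

\subsection{The stochastic convolution}

For a real even sequence $\xi$ and an adapted, weakly continuous process $f$ in $H_\sigma$, put
\begin{align*}
Z[\xi,f]_t&=\sqrt{C_d\kappa}\sum_{k,i}\xi_k\int_0^tP_{t-s}\Pi(\sigma_{k,i}\cdot\nabla f_s)\,\d W^{k,i}_s,\\
Q_\beta(\xi,f_t)^2&=\sum_{k,l}\xi_k^2\,|l|^{-2\beta}\,|(f_t)^\wedge_{l-k}|^2.
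\end{align*}

\begin{lemma}\label{lem-Z}
Let $p>2/\delta$ and $\Lambda:=\big(\E\sup_{t\le T}Q_\beta(\xi,f_t)^p\big)^{1/p}<\infty$. Then $Z=Z[\xi,f]$ is continuous in $H^{-\alpha}$, and $\|Z\|_{p,-\alpha}\lesssim\kappa^{\delta/2}\Lambda$.
\end{lemma}

\begin{proof}
Let $M$ be the martingale obtained by deleting $P_{t-s}$ from the definition of $Z$. By \eqref{shift}, its quadratic variation in $H^{-1-\beta}$ satisfies $\d[M]_t\lesssim\kappa\,Q_\beta(\xi,f_t)^2\,\d t$. Choose $a$ with $\frac{1-\delta}2<a<\frac12-\frac1p$. The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion show that the $a$-H\"older seminorm $|M|_a$ of $M$ in $H^{-1-\beta}$ has $L^p(\Omega)$ norm $\lesssim\sqrt\kappa\,\Lambda$.

Integration by parts in each Fourier mode gives
\[
Z_t=P_tM_t-\int_0^tAP_{t-s}(M_t-M_s)\,\d s.
\]
Since $-\alpha=(-1-\beta)+(1-\delta)$, we deduce from \eqref{heat} that
\[
\|Z_t\|_{H^{-\alpha}}\lesssim\kappa^{\frac{\delta-1}2}|M|_a\Big(t^{a-\frac{1-\delta}2}+\int_0^t(t-s)^{a-\frac{1-\delta}2-1}\,\d s\Big)\lesssim\kappa^{\frac{\delta-1}2}|M|_a.
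\]
This proves the estimate. The same computation, with $\beta$ fixed and $\delta$ slightly smaller, bounds $Z$ in a space compactly embedded in $H^{-\alpha}$. As the Fourier coefficients of $Z$ are continuous, $Z$ is continuous in $H^{-\alpha}$.
\end{proof}

\section{Quantitative convergence rates}\label{sec-rate}

We may assume $R>0$. For a weakly continuous path $f$ in $H_\sigma$ with $\|f\|_{C^0L^2}\le R$, define
\[
(\L_fy)_t=\int_0^tP_{t-s}\big[B(y_s,f_s)+B(\tilde u_s,y_s)\big]\,\d s.
\]

\begin{lemma}\label{lem-L}
The operator $I+\L_f$ is invertible on $C([0,T];H^{-\alpha}_\sigma)$, and its inverse has norm at most $2e^{\lambda T}$. Here $\lambda=(C_0R\kappa^{\eta-1})^{1/\eta}$, and $C_0$ depends only on $d$, $\alpha$ and $\eta$.
\end{lemma}

\begin{proof}
Apply \eqref{duhamel} with $(b,c)=(\alpha,0)$ to the first term and with $(b,c)=(0,\alpha)$ to the second. We get
\[
e^{-\lambda t}\|(\L_fy)_t\|_{H^{-\alpha}}\lesssim R\kappa^{\eta-1}\int_0^\infty\tau^{\eta-1}e^{-\lambda\tau}\,\d\tau\;\sup_{s\le T}e^{-\lambda s}\|y_s\|_{H^{-\alpha}}.
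\]
The path $\L_fy$ is continuous, being the convolution of an integrable kernel with a bounded function. The last integral is a constant times $\lambda^{-\eta}$. So, for $C_0$ large, $\L_f$ has norm at most $\frac12$ with respect to the equivalent norm $\sup_te^{-\lambda t}\|y_t\|_{H^{-\alpha}}$, and the Neumann series gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
The assumption on $q$ says that $q\eta_*>1$, so we can choose $\eta$ in \eqref{eta} with $q\eta>1$. Let $w=u^N-\tilde u$. It is weakly continuous in $L^2$, hence continuous in $H^{-\alpha}$. We have $B(u^N,u^N)-B(\tilde u,\tilde u)=B(w,u^N)+B(\tilde u,w)$. Subtracting \eqref{pde} from \eqref{spde} and applying variation of constants in each Fourier mode, we obtain
\begin{equation}\label{w}
(I+\L_{u^N})w=Y^N+Z[\theta^N,u^N].
\end{equation}

By \eqref{Y} and \eqref{moment}, $\|Y^N\|_{C^0H^{-\alpha}}\lesssim\kappa^{\delta/2}RN^{-r}$. For the noise, the monotonicity of $\theta^N$ gives
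\[
(\theta^N_k)^2|l|^{-2\beta}\le(\theta^N_k)^2|k|^{-2\beta}+(\theta^N_l)^2|l|^{-2\beta};
\]
the first term suffices if $|l|\ge|k|$, and the second otherwise. Hence, by \eqref{energy} and \eqref{moment},
\[
Q_\beta(\theta^N,u^N_t)^2\le2R^2\sum_k(\theta^N_k)^2|k|^{-2\beta}\lesssim R^2N^{-2r}.
\]
Now apply Lemma \ref{lem-Z} with some $p>\max\{q,2/\delta\}$, and Lemma \ref{lem-L} path by path. This yields
\[
\E\|w\|_{C^0H^{-\alpha}}^q\lesssim\kappa^{q\delta/2}N^{-qr}R^q\,e^{q\lambda T}.
\]

It remains to put the bound in the stated form. We have $\lambda^{q\eta}=C_0^qR^q\kappa^{q\eta-q}$ with $q\eta>1$. By Young's inequality there is $C_1$, independent of $R$ and $\kappa$, such that
\[
q\lambda T\le C_1+(T\wedge1)\frac{R^q}{\kappa^q}\kappa^{q\eta}\le C_1+\frac{R^q}{\kappa^q}\big(\kappa^{q(\gamma_0-\frac{d-2}4)}T+1\big).
\]
The second inequality is checked separately for $\kappa\le1$ and $\kappa>1$. This proves \eqref{rate}.

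Finally, recall that $\epsilon_N\asymp N^{-2h}$. The choice $r=2h\beta/d$ is allowed because $2h<d$ and $2\beta<d$, and it gives $\epsilon_N^{q\beta/d}$. If $\gamma>\frac{d-2}2$, then $h<1$, so $r=h\beta$ is allowed, and it gives $\epsilon_N^{q\beta/2}$.
\end{proof}

Lemma \ref{lem-L} also shows that \eqref{pde} has only one solution in our class, since the difference between any such solution $f$ and $\tilde u$ lies in the kernel of $I+\L_f$.

\section{Central limit theorem}\label{sec-clt}

From now on, constants may also depend on $\kappa$ and $R$. Let $\zeta_k=|k|^{-\gamma}$, and write $\zeta=\zeta^{\le}+\zeta^{>}$ according as $|k|\le N$ or $|k|>N$. Thus $\theta^N=\sqrt{\epsilon_N}\,\zeta^{\le}$.

\subsection{The limit equation}

\begin{lemma}\label{lem-Q}
Let $h<\beta<1$ and $0\le c<\beta-h$. For $f\in H_\sigma$,
\[
Q_\beta(\zeta,f)\lesssim\|f\|_{H^{-c}},\qquad Q_\beta(\zeta^{>},f)\lesssim N^{-c}\|f\|_{L^2}.
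\]
\end{lemma}

\begin{proof}
The assumptions give $c<\min\{\beta,\gamma\}$ and $m:=\gamma+\beta-c>\frac d2$. Distinguishing which of $|k|$ and $|l|$ is larger, we see that
\[
|k|^{-2\gamma}|l|^{-2\beta}\le\max\{|k|,|l|\}^{-2c}\big(|k|^{-2m}+|l|^{-2m}\big).
\]
The maximum is at least $|l-k|/2$, and it exceeds $N$ when $|k|>N$. Multiply by $|\hat f_{l-k}|^2$ and sum, using $\sum_k|k|^{-2m}<\infty$.
\end{proof}

The mild form of \eqref{limit} is
\begin{equation}\label{U}
(I+\L_{\tilde u})U=Z[\zeta,\tilde u].
\end{equation}

\begin{corollary}\label{cor-U}
For $h<b<(2\gamma_0)\wedge1$, equation \eqref{U} has a unique solution with paths in $C([0,T];H^{-b}_\sigma)$. It is Gaussian, it does not depend on $b$, and $\|U\|_{p,-b}<\infty$ for all $p\geq 1$.
\end{corollary}

\begin{proof}
Take $\beta\in(h,b)$ and $c=0$ in Lemma \ref{lem-Q}. By Lemma \ref{lem-Z}, the Gaussian process $Z[\zeta,\tilde u]$ is continuous in $H^{-b}$ and has all moments. Apply the deterministic operator $(I+\L_{\tilde u})^{-1}$ of Lemma \ref{lem-L}, with $b$ in place of $\alpha$. Independence of $b$ follows from uniqueness.
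\end{proof}

\subsection{Proof of the CLT}

\begin{proof}[Proof of Theorem \ref{thm-clt}]
Choose $c$ and $\beta$ with $r<c$ and $c+h<\beta<\alpha$, and put $b=\alpha-c>h$. By Jensen's inequality we may assume $q>2/(\alpha-\beta)$. Theorem \ref{thm-rate}, with $(c,c-r)$ in place of $(\alpha,\delta)$, shows that $w=u^N-\tilde u$ satisfies
\begin{equation}\label{wc}
\|w\|_{p,-c}\lesssim N^{-r}\qquad\text{for all }p\ge1.
\end{equation}
Divide \eqref{w} by $\sqrt{\epsilon_N}$ and subtract \eqref{U}. This gives
\[
(I+\L_{u^N})(U^N-U)=\epsilon_N^{-1/2}Y^N+Z[\zeta^{\le},w]-Z[\zeta^{>},\tilde u]-\int_0^{\cdot}P_{\cdot-s}B(U_s,w_s)\,\d s.
\]
By Lemma \ref{lem-L}, it is enough to bound the four terms on the right by a constant times $N^{-r}$ in the norm $\|\cdot\|_{q,-\alpha}$.

Since $r+h<\beta$ and $r+h<2h$, estimates \eqref{Y} and \eqref{moment} bound the first term by $N^hN^{-(r+h)}=N^{-r}$. Lemmas \ref{lem-Z} and \ref{lem-Q} bound the second by $\|w\|_{q,-c}$ and the third by $N^{-c}R$. By \eqref{duhamel} and the Cauchy--Schwarz inequality, the fourth is bounded by $\|U\|_{2q,-b}\|w\|_{2q,-c}$. Estimate \eqref{wc} and Corollary \ref{cor-U} complete the proof.
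\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BBF} D. Barbato, H. Bessaih, B. Ferrario, On a stochastic Leray-$\alpha$ model of Euler equations. \emph{Stochastic Process. Appl.} 124 (2014), 199--219.

\bibitem{CG} Y. Chen, Y. Gong, The limit behavior of the stochastic Leray-$\alpha$ model of Euler equations. arXiv:2211.00556.

\bibitem{CHOT} A. Cheskidov, D. D. Holm, E. Olson, E. S. Titi, On a Leray-$\alpha$ model of turbulence. \emph{Proc. R. Soc. A} 461 (2005), 629--649.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed. Cambridge University Press, 2014.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. arXiv:2104.01740.

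\bibitem{FL} F. Flandoli, D. Luo, High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations. \emph{Probab. Theory Related Fields} 180 (2021), 309--363.

\bibitem{Gal} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020), 833--868.

\bibitem{GL} L. Galeati, D. Luo, LDP and CLT for SPDEs with transport noise. arXiv:2201.09697.

\bibitem{GLT} M. Gubinelli, A. Lejay, S. Tindel, Young integrals and SPDEs. \emph{Potential Anal.} 25 (2006), 307--326.

\bibitem{Luo} D. Luo, Enhanced dissipation for stochastic Navier--Stokes equations with transport noise. arXiv:2111.12931.

\bibitem{LT} D. Luo, B. Tang, Stochastic inviscid Leray-$\alpha$ model with transport noise: convergence rates and CLT. arXiv:2210.16733.

\bibitem{LT26} D. Luo, B. Tang, Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus. arXiv:2611.12003.

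\bibitem{LXZ} D. Luo, B. Xie, G. Zhao, Quantitative estimates for SPDEs on the full space with transport noise and $L^p$-initial data. arXiv:2410.21855.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\end{thebibliography}

\end{document}
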